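\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\title{Tight Bounds for Distributed Realizability and Proper Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-party classification in the model of Kane, Livni, Moran, and Yehudayoff (COLT 2019), where sending one input example or one bit costs one unit. For a class of VC dimension $d$ and coVC dimension (dual Helly number) $k$, they gave a deterministic protocol of cost $\tO(dk^2\log n)$ that decides whether $n$ distributed examples are consistent with some hypothesis. Their lower bounds show only that each of $d$, $k$, and $\log n$ is needed separately. We close this gap up to a factor of $\log^3 k$. We give a deterministic protocol of cost $O(dk\log^3 k\log n)$ for every such class, and we construct a class on which every deterministic protocol costs $\Omega\left(dk\log\frac{n}{dk}\right)$. We obtain analogous matching bounds for proper learning. As a consequence, convex set disjointness and linear programming in $\R^d$ can be solved exactly by sending $O(d^2\log^3 d\log n)$ points or constraints, improving on the previous bound of $\tO(d^3\log n)$.
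\end{abstract}

\section{Introduction}
A basic task in machine learning is to decide whether a set of labeled examples can be explained by a hypothesis from a given class, and to find such a hypothesis if it can. Given a class $\calH\subseteq\{\pm1\}^{\calX}$, a sample $S$ of pairs $(x,y)\in\calX\times\{\pm1\}$ is \emph{realizable} if some $h\in\calH$ satisfies $h(x)=y$ for all $(x,y)\in S$. For halfspaces, deciding realizability amounts to deciding whether two convex hulls are disjoint, which is a form of linear programming.

When the examples are collected at different sites, the cost of this task is often dominated by communication. Work on distributed learning has measured this cost by the number of examples exchanged~\cite{BBFM12,DPSV12}, which is meaningful even over infinite domains such as $\R^d$. Kane, Livni, Moran, and Yehudayoff~\cite{KLMY19} developed a complexity theory for this measure. Alice and Bob hold samples $S_A$ and $S_B$ with at most $n$ examples in total. They run a deterministic protocol in which each message is a bit or an example from the sender's input, and the cost is the number of messages. In the \emph{realizability problem}, they must decide whether the joint sample is realizable. In \emph{proper learning}, the joint sample is promised to be realizable, and they must output a member of $\calH$ that errs on at most an $\eps$ fraction of it.

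A central result of~\cite{KLMY19} is that realizability has cost polylogarithmic in $n$ exactly when two parameters of $\calH$ are finite. The first is the VC dimension $d$. The second is the \emph{coVC dimension} $k$, also called the dual Helly number~\cite{BHMZ20}: the least integer such that every unrealizable sample has an unrealizable subsample of size at most $k$. Their protocol costs $\tO(dk^2\log n)$.\footnote{The notations $\tO$ and $\tilde\Omega$ hide factors polylogarithmic in their argument. Logarithms are in base $2$.} They also proved lower bounds of $\tilde\Omega(d)$ and $\tilde\Omega(k)$ for every class when $n$ is large, and of $\tilde\Omega(\log n)$ for halfplanes. This leaves a polynomial gap, and it leaves open whether the three quantities should add or multiply.

\subsection{Our Contributions}
We determine the worst-case cost of both problems in terms of $d$ and $k$, up to a factor of $\log^3 k$.

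\paragraph{The realizability problem.}
We first reduce the dependence on $k$ from quadratic to nearly linear.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\calH$ have VC dimension at most $d$ and coVC dimension at most $k$, where $d\ge1$ and $k\ge2$. There exists a deterministic protocol that decides realizability of samples of size at most $n$ with cost $O(dk\log^3k\log n)$.
\end{theorem}

We then show that the three quantities do multiply.

\begin{theorem}[Lower bound]\label{thm:lower}
For all $d\ge3$ and $k\ge6$, there exists a class of VC dimension at most $d$ and coVC dimension at most $k$ such that, for every $n\ge 2dk$, every deterministic protocol that decides realizability of samples of size at most $n$ has cost $\Omega\left(dk\log\frac{n}{dk}\right)$.
\end{theorem}

For $n\ge(dk)^2$, the two bounds differ by a factor of $O(\log^3k)$. In Yao's model, deterministic communication is at most of the order of the product of nondeterministic and co-nondeterministic communication~\cite{AUY83}. In the present model, those two complexities are $\tilde\Omega(\min(d,n))$ and $\tilde\Omega(\min(k,n))$, respectively~\cite{KLMY19}. Theorem~\ref{thm:upper} therefore gives the same product bound, up to polylogarithmic factors in the two complexities and one factor of $\log n$.

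\begin{figure}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
Problem & \cite{KLMY19} & This work\\\hline\hline
Realizability, upper bound & $\tO(dk^2\log n)$ & $O(dk\log^3k\log n)$\\
Realizability, lower bound & $\tilde\Omega(d+k+\log n)$ & $\Omega\left(dk\log\frac{n}{dk}\right)$\\\hline
Proper learning, upper bound & $\tO\left(dk^2\log\frac1\eps\right)$ & $O\left(dk\log^3k\log\frac d\eps\right)$\\
Proper learning, lower bound & $\tilde\Omega\left(d+\log\frac1\eps\right)$ & $\Omega\left(dk\log\frac1{dk\eps}\right)$\\\hline
Convex set disjointness in $\R^d$ & $\tO(d^3\log n)$ & $O(d^2\log^3d\log n)$\\\hline
\end{tabular}
\caption{Cost of deterministic protocols. Lower bounds are for the worst class with the given parameters.}
\end{figure}

\paragraph{Proper learning.}
As in~\cite{KLMY19}, our learning protocol applies to \emph{closed} classes, meaning closed subsets of $\{\pm1\}^{\calX}$ in the product topology. Every class over a finite domain is closed.

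\begin{theorem}[Proper learning]\label{thm:proper}
For $\eps\in(0,\frac12]$, every closed class as in Theorem~\ref{thm:upper} can be properly learned to error $\eps$ by a deterministic protocol of cost $O\left(dk\log^3k\log\frac d\eps\right)$. Conversely, for all $d\ge3$ and $k\ge6$, there exists such a class for which every deterministic proper learning protocol has cost $\Omega\left(dk\log\frac1{dk\eps}\right)$ whenever $\eps\le\frac1{2dk}$.
\end{theorem}

By comparison, improper learning costs $O\left(d\log\frac1\eps\right)$~\cite{BBFM12,DPSV12,KLMY19}. For small $\eps$, requiring a hypothesis from the class therefore raises the worst-case cost by a factor of $\Omega(k)$.

\paragraph{Convex set disjointness and linear programming.}
Our protocol also improves the geometric application of~\cite{KLMY19}.

\begin{corollary}\label{cor:geometry}
For $d\ge2$, each of the following problems has a deterministic protocol of cost $O(d^2\log^3d\log n)$:
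\begin{enumerate}
\item deciding whether the convex hulls of Alice's and Bob's points in $\R^d$ are disjoint, given $n$ points in total;
\item solving a linear program in $d$ variables exactly, when its $n$ real constraints are divided between the parties, and the objective and a bounding box are known to both.
\end{enumerate}
\end{corollary}

Braverman, Kol, Moran, and Saxena~\cite{BKMS21} solve convex set disjointness with $O(d^2\log d\log|U|)$ bits when the points come from a finite set $U$ known to both parties. Corollary~\ref{cor:geometry} needs no such set and no bound on precision. Our hard class is not a class of halfspaces, so we do not determine the optimal exponent of $d$ for these two geometric problems.

\paragraph{Techniques and related work.}
The outer loop of our protocol is Clarkson's reweighting method~\cite{Cla95}, which has been implemented in distributed settings in~\cite{AKZ19,VWW20}. Applying the coVC dimension to a nearly unanimous vote of hypotheses is due to~\cite{KLMY19}. Our new step is to send nets only for the \emph{changes} in the weights, scheduled as in the logarithmic method of Bentley and Saxe~\cite{BS80}.

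Our lower bound combines the tribes function with a nested planar construction. Nested planar instances were used before in~\cite{CC07,KLMY19,AKZ19}. We design ours so that Ramsey's theorem makes transmitted bits useless. This follows the classical use of Ramsey's theorem to reduce general algorithms to comparison-based ones~\cite{Yao81,FL87}, and it yields the direct sum statement that we need.

\section{Preliminaries}
We write $[m]=\{1,\ldots,m\}$. A sample is a finite sequence of examples, and repeated examples are treated as separate items. For a sample $S$, we let $\err_S(h)$ be the set of items $(x,y)$ of $S$ with $h(x)\ne y$. We say that $h$ is \emph{consistent} with $S$ if this set is empty. For weights $u:S\to\R_{\ge0}$ and $E\subseteq S$, we write $u(E)=\sum_{z\in E}u(z)$.

In a protocol, the transcript so far determines whether the protocol halts, its output if it halts, and the next speaker if it does not. The next message depends only on the transcript and the speaker's input. A list of examples can be delimited with constant-factor overhead.

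\begin{definition}[Net]
A subsample $N$ of $S$ is a \emph{$\rho$-net} for weights $u$ on $S$ if every $h\in\calH$ that is consistent with $N$ satisfies $u(\err_S(h))\le\rho\cdot u(S)$.
\end{definition}

We use three classical results.

\begin{theorem}[Net theorem~\cite{HW87,BEHW89}]\label{thm:net}
There is an absolute constant $C_0$ such that the following holds. If $\calH$ has VC dimension at most $d$, where $d\ge1$, and $\rho\in(0,\frac12]$, then every weighted sample has a $\rho$-net of size at most $C_0\frac d\rho\log\frac1\rho$.
\end{theorem}

\begin{theorem}[Helly]
If finitely many convex sets in $\R^d$ have empty intersection, then at most $d+1$ of them already have empty intersection.
\end{theorem}

\begin{theorem}[Ramsey]
For all positive integers $r\le s$ and $\chi$, there is an integer $M$ such that every coloring of the $r$-element subsets of $[M]$ with $\chi$ colors admits a set of size $s$ whose $r$-element subsets all have the same color.
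\end{theorem}

\section{Technical Overview}
\paragraph{The previous approach and its bottleneck.}
In a reweighting protocol, the parties repeatedly agree on a hypothesis of weighted error $O(1/k)$ and increase the weights of its mistakes. After $O(k\log n)$ rounds, each example has been misclassified in less than a $1/k$ fraction of the rounds. Hence every $k$ examples are realizable, and so is the whole sample. Sending a fresh net in each round costs $\tO(dk)$ per round, for a total of $\tO(dk^2\log n)$.

A round raises the total weight only by a factor of $1+O(1/k)$, which suggests keeping one net for $k$ rounds. However, the same hypothesis could then be chosen in each of these rounds, and the weight of its mistakes would grow exponentially. Another option is to send, after each round, a net of size $O(d)$ for the weight just added. A later hypothesis could then err on a constant fraction of every such increment. After $k$ rounds, this is a constant fraction of the total weight.

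\paragraph{Nets for dyadic increments.}
We instead cover the increments at all time scales. Every $2^i$ rounds or so, a party sends a net for the weight added during the last $2^i$ rounds. This weight is only an $O(2^i/k)$ fraction of the total, so $\tO(2^id)$ examples control it up to an $O\left(\frac1{k\log k}\right)$ fraction of the total. The current weights are always a sum of $O(\log k)$ functions for which nets have been sent, so the errors add up to $O(1/k)$. Each time scale costs $\tO(d)$ per round on average.

\paragraph{A direct sum of planar instances.}
Our hard class encodes an OR of $\Theta(k)$ blocks, each of which is an AND of $\Theta(d)$ planar linear programs. Each program hides a path in a binary tree of depth about $\log\frac n{dk}$, and the last step of the path determines whether the program is feasible. We would like to charge one example for every step of every path. The difficulty is that a message may depend on all the programs at once, and even the choice of which example to send can carry $\log n$ bits.

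We handle this by encoding each step as a coincidence between a number held by Alice and a number held by Bob. The relative order of one party's numbers is the same on all inputs. Ramsey's theorem then lets us restrict the numbers so that a step can affect the protocol only after an example involving that step has been sent. The protocol becomes a decision tree, against which a simple adversary suffices.

\section{Protocols for Realizability and Proper Learning}
Throughout this section, $\calH$ has VC dimension at most $d$, and $k\ge2$ is an integer. Let $K=2^\ell$ be the power of two with $4k\le K<8k$. For $t\ge1$, let $2^{i(t)}$ be the largest power of two that divides $t$.

\subsection{Maintaining Nets under Reweighting}
The parties fix in advance a \emph{selection rule}, which maps each realizable sample to a hypothesis in $\calH$ consistent with it. Given a common bound $n\ge2$ on their sample sizes, each party runs Algorithm~\ref{alg:nets} on its own sample. The weights are private, while the hypotheses $h_t$ are determined by the transcript.

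\begin{algorithm}[!htb]
\caption{Reweighting with incremental nets, for a party holding $S$}\label{alg:nets}
\begin{algorithmic}[1]
\STATE $T\gets K\lceil\log n\rceil$, and $w_0(z)\gets1$ for all $z\in S$
\FOR{$t\gets0$ to $T-1$}
\IF{$K$ divides $t$}
\STATE $u_t\gets w_t$ and $\rho_t\gets\frac1{2K}$
\ELSE
\STATE $u_t\gets w_t-w_{t-2^{i(t)}}$ and $\rho_t\gets\frac1{2\ell\cdot2^{i(t)}}$
\ENDIF
\STATE Send a smallest $\rho_t$-net for $u_t$, and receive the other party's net
\IF{the examples sent so far by both parties are unrealizable}
\STATE \textbf{reject}
\ENDIF
\STATE Let $h_{t+1}$ be the hypothesis selected for these examples
\STATE Obtain $w_{t+1}$ from $w_t$ by doubling the weights on $\err_S(h_{t+1})$
\ENDFOR
\STATE \textbf{return} $h_1,\ldots,h_T$
\end{algorithmic}
\end{algorithm}

Weights never decrease, so each $u_t$ is nonnegative, and the totals $W_t:=w_t(S)$ are nondecreasing. We first show that the incremental nets together are as good as a fresh net.

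\begin{lemma}\label{lem:error}
Whenever $h_{t+1}$ is defined, we have $w_t(\err_S(h_{t+1}))\le W_t/K$. Consequently, $W_{t+1}-W_t\le W_t/K$.
\end{lemma}
\begin{proof}
The second claim follows from the first, since $W_{t+1}-W_t=w_t(\err_S(h_{t+1}))$. We prove the first claim by strong induction on $t\ge0$. Let $E=\err_S(h_{t+1})$.

Set $t_0=t$, and set $t_{j+1}=t_j-2^{i(t_j)}$ as long as $K$ does not divide $t_j$. Each step clears one of the $\ell$ lowest binary digits. Hence the process stops at a multiple $t_J$ of $K$, with $J\le\ell$. By telescoping,
\[
w_t=u_{t_J}+\sum_{j<J}u_{t_j}.
\]
The hypothesis $h_{t+1}$ is consistent with the nets sent for all these functions. In particular, $u_{t_J}(E)\le\frac{W_{t_J}}{2K}\le\frac{W_t}{2K}$.

For $j<J$, the total $u_{t_j}(S)$ is a sum of $2^{i(t_j)}$ differences $W_{r+1}-W_r$ with $r<t$. By the induction hypothesis, each difference is at most $W_r/K\le W_t/K$. Therefore,
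\[
u_{t_j}(E)\le\frac1{2\ell\cdot2^{i(t_j)}}\cdot\frac{2^{i(t_j)}W_t}{K}=\frac{W_t}{2\ell K}.
\]
Summing these bounds gives $w_t(E)\le\frac{W_t}{2K}+\ell\cdot\frac{W_t}{2\ell K}=\frac{W_t}K$.
\end{proof}

Next, we bound the number of mistakes on any one example.

\begin{lemma}\label{lem:vote}
If Algorithm~\ref{alg:nets} does not reject, then each example of either party is misclassified by fewer than $T/k$ of the hypotheses $h_1,\ldots,h_T$. In particular, for any set of at most $k$ input examples, some $h_t$ is consistent with all of them.
\end{lemma}
\begin{proof}
Let $m=\lceil\log n\rceil$, and suppose that $z\in S$ is misclassified $f$ times. By Lemma~\ref{lem:error},
\[
2^f=w_T(z)\le W_T\le n\left(1+\frac1K\right)^{mK}\le(2e)^m<2^{3m}.
\]
Thus $f<3m=3T/K<T/k$. It follows that $k$ examples together rule out fewer than $T$ of the indices $t$.
\end{proof}

Finally, we bound the communication.

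\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:nets} has cost $O(dk\log^3k\log n)$.
\end{lemma}
\begin{proof}
Split the rounds into $\lceil\log n\rceil$ groups of $K$ consecutive rounds. Each group contains one multiple of $K$. For each $0\le i<\ell$, it also contains exactly $K/2^{i+1}$ rounds $t$ with $i(t)=i$. By Theorem~\ref{thm:net}, the number of examples that one party sends in a group is at most
\[
2C_0dK\log(2K)+\sum_{i=0}^{\ell-1}\frac K{2^{i+1}}\cdot C_0d\cdot2\ell2^i\cdot\log(2\ell2^i)=O(dK\ell^3).
\]
The claim follows because $K=O(k)$ and $\ell=O(\log k)$.
\end{proof}

\subsection{Realizability, Learning, and Linear Programming}
We now derive our upper bounds from these three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The parties exchange their sample sizes using $O(\log n)$ bits, and then run Algorithm~\ref{alg:nets}. If it rejects, then the input has an unrealizable subsample. Otherwise, every subsample of size at most $k$ is realizable by Lemma~\ref{lem:vote}, so the input is realizable by the definition of the coVC dimension. Lemma~\ref{lem:cost} bounds the cost.
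\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:proper}]
Each party privately replaces its sample by an $\eps$-net for the uniform weights, of size at most $C_0\frac d\eps\log\frac1\eps$. It suffices to output a member of $\calH$ that is consistent with both nets. The parties run Algorithm~\ref{alg:nets} on the nets, at cost $O\left(dk\log^3k\log\frac d\eps\right)$. It does not reject, since the input is realizable.

Let $G$ be the set of all examples in $\calX\times\{\pm1\}$ that are misclassified by fewer than $T/k$ of $h_1,\ldots,h_T$. This set is determined by the transcript, and it contains both nets by Lemma~\ref{lem:vote}. Any $k$ examples of $G$ are consistent with some $h_t$, so every finite subset of $G$ is realizable.

The class $\calH$ is a closed subset of the compact space $\{\pm1\}^{\calX}$, and consistency with one example is a closed condition. By the finite intersection property, some $h\in\calH$ is consistent with all of $G$. The protocol outputs such an $h$.
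\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
For the first problem, label Alice's points $+1$ and Bob's points $-1$. The hulls are disjoint exactly when this sample is realizable by a halfspace. Halfspaces in $\R^d$ have VC dimension $d+1$ and coVC dimension at most $2d+2$~\cite{KLMY19}, so Theorem~\ref{thm:upper} applies.

For the second problem, regard each constraint as a positive example. Regard each point of the box as a hypothesis, which labels a constraint $+1$ exactly when it satisfies it. This class has VC dimension at most $d+1$. Order the points by objective value, breaking ties lexicographically, and let the selection rule return the best point of the box that satisfies the constraints sent so far. Run Algorithm~\ref{alg:nets} with $k=d+1$.

If the algorithm rejects, then the program is infeasible. Otherwise, it is feasible by Lemma~\ref{lem:vote} and Helly's theorem. Let $x^*$ be its best feasible point. The points of the box that are strictly better than $x^*$ form a convex set. By Helly's theorem, some set $B$ of at most $d+1$ constraints excludes all of them. By Lemma~\ref{lem:vote}, some $h_t$ satisfies $B$, so it is no better than $x^*$.

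Every $h_t$ is the optimum of a relaxation, so it is at least as good as $x^*$. Hence some $h_t$ equals $x^*$, and so does every $h_t$ that is feasible. The parties identify a feasible $h_t$ using $2T$ more bits.
\end{proof}

\section{Lower Bounds for Realizability and Proper Learning}
Let $p=\lfloor k/3\rfloor\ge2$ and $q=\lfloor d/3\rfloor\ge1$.

\subsection{The Hard Class}
The domain $\calX$ consists of all triples $(j,i,\Gamma)$, where $j\in[p]$ is a \emph{block}, $i\in[q]$, and $\Gamma$ is a closed halfplane in $\R^2$. A \emph{basic hypothesis} is specified by a block $j^*$ and points $v_1,\ldots,v_q\in\R^2$, and is defined by
\[
h(j,i,\Gamma)=\begin{cases}-1&\text{if $j=j^*$ and $v_i\notin\Gamma$,}\\+1&\text{otherwise.}\end{cases}
\]
Let $\calH$ be the closure of the set of basic hypotheses. On any finite subset of $\calX$, each member of $\calH$ agrees with some basic hypothesis. Thus taking the closure does not change which samples are realizable.

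\begin{lemma}\label{lem:dims}
The class $\calH$ has VC dimension at most $3q\le d$ and coVC dimension at most $3p\le k$.
\end{lemma}
\begin{proof}
It suffices to consider basic hypotheses. A shattered set can be labeled entirely by $-1$, so it lies in one block. Points of the plane induce at most $11$ membership patterns on four halfplanes, and hypotheses of other blocks add only the all-positive pattern. Since $12<16$, the set has at most three elements for each $i\in[q]$.

Now let $S$ be an unrealizable sample. For a hypothesis that selects block $j$, each example in that block confines one of the points $v_i$ to a convex set. Call block $j$ \emph{infeasible} if these conditions cannot all be met. By Helly's theorem, at most three examples witness this. There are three cases.
\begin{itemize}
\item If $S$ has negative examples in two blocks, then two of its examples are already unrealizable.
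\item If $S$ has negative examples in exactly one block, then that block is infeasible. Its witnesses and one negative example form an unrealizable subsample of size at most $4\le3p$.
\item If $S$ has no negative examples, then every block is infeasible. The witnesses of all blocks form an unrealizable subsample of size at most $3p$.\qedhere
\end{itemize}
\end{proof}

\subsection{Hiding a Path in a Planar Linear Program}
Fix integers $m,M\ge1$, and consider the complete binary tree of depth $m$. Its leaves are the strings $u\in\{0,1\}^m$, and its internal nodes are the shorter strings. At each internal node $\nu$, Alice holds \emph{keys} $a_\nu^0<a_\nu^1$ and Bob holds keys $b_\nu^0>b_\nu^1$, all in $[M]$. We require that $a_\nu^c=b_\nu^c$ for some $c\in\{0,1\}$. This $c$ is unique because the two orders are opposite, and we call it the \emph{direction} $c_\nu$. Following the directions from the root leads to a leaf $u^*$. The \emph{value} of the tree is the last bit $u^*_m$.

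Let $\delta=\frac1{64M}$. For a leaf $u$ and $t\in[m]$, write $u_{<t}=u_1\cdots u_{t-1}$, and define
\[
\mu_{u,t}=\sum_{r<t}u_r\delta^{r-1}+\frac{\delta^{t-1}}2,\qquad
A_u(x)=\sum_{t=1}^m\delta^{t-1}a^{u_t}_{u_{<t}}(x-\mu_{u,t}),\qquad
B_u(x)=\sum_{t=1}^m\delta^{t-1}b^{u_t}_{u_{<t}}(x-\mu_{u,t}).
\]
For each leaf $u$, Alice and Bob respectively form the halfplanes
\[
\{(x,y):y\ge A_u(x)+(1-u_m)\delta^{2m}\}\qquad\text{and}\qquad\{(x,y):y\le B_u(x)\}.
\]
For fixed $M$, a party's halfplane for $u$ depends only on that party's keys along the path to $u$.

\begin{lemma}\label{lem:gadget}
These halfplanes have a common point if and only if the tree has value $1$.
\end{lemma}
\begin{proof}
By the definition of $u^*$, we have $A_{u^*}=B_{u^*}$. If $u^*_m=0$, then the two halfplanes for $u^*$ are disjoint.

Suppose that $u^*_m=1$. Let $x=\sum_{t=1}^mu^*_t\delta^{t-1}$ and $y=A_{u^*}(x)=B_{u^*}(x)$. The point $(x,y)$ lies in both halfplanes for $u^*$. Consider any other leaf $u$. Let $t$ be the first position where it differs from $u^*$, and let $\nu=u_{<t}$ and $c=u^*_t$. We compare the sums for $u^*$ and $u$ term by term.

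The terms with index below $t$ are equal. At index $t$, we have $\mu_{u,t}=\mu_{u^*,t}$ and
\[
x-\mu_{u,t}=\left(c-\tfrac12\right)\delta^{t-1}+\theta,\qquad\text{where }0\le\theta\le2\delta^t\le\tfrac14\delta^{t-1}.
\]
This quantity has the sign of $c-\frac12$, and its magnitude is at least $\frac14\delta^{t-1}$. The nonzero integer $a^c_\nu-a^{1-c}_\nu$ has the same sign, while $b^c_\nu-b^{1-c}_\nu$ has the opposite sign. Hence index $t$ contributes at least $\frac14\delta^{2t-2}$ to each of $A_{u^*}(x)-A_u(x)$ and $B_u(x)-B_{u^*}(x)$.

For $r>t$, the numbers $x$, $\mu_{u,r}$, and $\mu_{u^*,r}$ lie in a common interval of length $2\delta^{t-1}$. Thus the indices above $t$ change each of the two differences by at most
\[
2\sum_{r>t}\delta^{r-1}\cdot M\cdot2\delta^{t-1}\le8M\delta\cdot\delta^{2t-2}=\tfrac18\delta^{2t-2}.
\]
Both differences are therefore at least $\frac18\delta^{2t-2}\ge\delta^{2m}$, so $(x,y)$ lies in both halfplanes for $u$.
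\end{proof}

An \emph{instance} has one such tree for each pair $(j,i)\in[p]\times[q]$. For each halfplane $\Gamma$ that a party forms in this tree, it holds the example $((j,i,\Gamma),+1)$. The joint sample has size $pq2^{m+1}$, and each party's examples are indexed by triples $(j,i,u)$. Call a block \emph{good} if all its $q$ trees have value $1$. By Lemma~\ref{lem:gadget}, some basic hypothesis with block $j$ is consistent with the instance exactly when block $j$ is good.

\subsection{From Protocols to Path Queries}
Let $N=pq(2^m-1)$ be the total number of internal nodes, so that an instance has a direction vector $c\in\{0,1\}^N$. A \emph{path query} names a triple $(j,i,u)$. It returns the directions of all internal nodes on the path to $u$ in tree $(j,i)$.

\begin{lemma}\label{lem:simulation}
Let $\Pi$ be a deterministic protocol that has finitely many possible outputs and has cost at most $Q$ on all instances, for every $M$. Then there is a deterministic algorithm that makes at most $Q$ path queries and has the following property. For every $c\in\{0,1\}^N$, its output on $c$ equals the output of $\Pi$ on some instance with direction vector $c$.
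\end{lemma}
\begin{proof}
Fix an ordering of the $N$ internal nodes. Given $Z\subseteq[M]$ of size $3N$ and $c\in\{0,1\}^N$, we define an instance $I(Z,c)$ with direction vector $c$. Split $Z$ into consecutive triples, one for each node. If node $\nu$ receives $z_1<z_2<z_3$, then set
\[
\begin{array}{llll}
b^1_\nu=z_1,&a^0_\nu=b^0_\nu=z_2,&a^1_\nu=z_3&\quad\text{if }c_\nu=0,\\[2pt]
a^0_\nu=z_1,&a^1_\nu=b^1_\nu=z_2,&b^0_\nu=z_3&\quad\text{if }c_\nu=1.
\end{array}
\]
The \emph{pattern} of an execution records the speakers, the bits, and the output. It replaces each transmitted example by its index $(j,i,u)$ in the sender's input, using the least index if there are several. The number of possible patterns is bounded independently of $M$.

Color each $Z$ by the function that maps $c$ to the pattern of $\Pi$ on $I(Z,c)$. The number of colors is also bounded independently of $M$. By Ramsey's theorem, for sufficiently large $M$ there is a set $Y\subseteq[M]$ of size $4N$ whose subsets of size $3N$ all have the same color. Fix such $M$ and $Y$. Let $\pi(c)$ be the common pattern of the instances $I(Z,c)$ with $Z\subseteq Y$.

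\medskip\noindent\emph{Claim.} Suppose that $\pi(c)$ and $\pi(c')$ agree on their first $\tau$ messages, and that $c$ and $c'$ agree along the paths of all examples among those messages. Then $\pi(c)$ and $\pi(c')$ either halt at this point with the same output, or agree on the next message.

\medskip
To prove the claim, split $Y$ into consecutive quadruples, one for each node. Write the quadruple of a node as $e_1<e_2<e_3<e_4$. We use two ways of choosing the node's triple from its direction.
\begin{itemize}
\item In the first, direction $0$ uses $(e_1,e_2,e_3)$ and direction $1$ uses $(e_2,e_3,e_4)$. Alice's keys are $(a^0,a^1)=(e_2,e_3)$ in both cases.
\item In the second, direction $0$ uses $(e_2,e_3,e_4)$ and direction $1$ uses $(e_1,e_2,e_3)$. Bob's keys are $(b^1,b^0)=(e_2,e_3)$ in both cases.
\end{itemize}
Applying either way at all nodes gives two instances, with patterns $\pi(c)$ and $\pi(c')$. These instances have identical keys at every node where $c$ and $c'$ agree. An example depends only on the keys along its path, so the two executions have the same actual transcript for $\tau$ messages. Hence they either halt with the same output or have the same next speaker.

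The next speaker is recorded in the pattern, so it is the same under both ways. If it is Alice, we use the first way. She then has the same input and the same transcript in both executions, so she sends the same message. If it is Bob, we use the second way. This proves the claim.

\medskip
The query algorithm builds the pattern one message at a time. It maintains the invariant that $\pi(c)$ begins with the current prefix for every $c$ consistent with the answers so far, and that the paths of all examples in this prefix have been queried. By the claim, the next step is the same for all such $c$, so the algorithm knows it. If that step is an example with index $(j,i,u)$, the algorithm makes this path query. It reaches the output of $\pi(c)$ after at most $Q$ queries.
\end{proof}

\subsection{An Adversary for Path Queries}
\begin{lemma}\label{lem:adversary}
A deterministic algorithm needs at least $pqm$ path queries to decide whether a good block exists. Under the promise that one exists, it needs at least $(p-1)qm$ path queries to find one.
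\end{lemma}
\begin{proof}
The adversary assigns directions as they are queried. In each unfinished tree it keeps a \emph{frontier} node, which is initially the root. The proper ancestors of the frontier are assigned and point toward it, and no node in the subtree of the frontier is assigned.

A query whose path avoids the frontier also avoids its subtree. Suppose instead that the path passes through the frontier $\nu$. There are two cases.
\begin{itemize}
\item If the children of $\nu$ are internal nodes, then the adversary directs $\nu$ away from the queried path and moves the frontier to that child.
\item If they are leaves, then $c_\nu$ is the value of the tree, and the tree becomes \emph{finished}. The adversary chooses value $0$ if this is the last tree of its block to finish, and value $1$ otherwise.
\end{itemize}
For every query, all other unassigned nodes on the path receive direction $0$. These rules preserve the invariant.

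Finishing a tree takes at least $m$ queries to that tree, so finishing all trees of a block takes at least $qm$ queries. A finished block is not good. In an unfinished block, all finished trees have value $1$, and each remaining tree can still take either value. Thus each unfinished block can independently be completed to be good or not good.

After fewer than $pqm$ queries, some block is unfinished, so both answers to the decision problem remain possible. After fewer than $(p-1)qm$ queries, at least two blocks are unfinished. Whichever block the algorithm outputs, the adversary can then make a different block the only good one.
\end{proof}

We now complete the proofs of the lower bounds. Note that $(p-1)q=\Omega(dk)$ and $pq\le dk/9$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the class $\calH$ of Lemma~\ref{lem:dims}. Let $m=\left\lfloor\log\frac n{2pq}\right\rfloor$, so that $m\ge\log\frac n{dk}\ge1$. Every instance has size at most $n$, and it is realizable exactly when it has a good block. By Lemma~\ref{lem:simulation}, a protocol of cost $Q$ yields an algorithm that decides whether a good block exists using at most $Q$ path queries. Lemma~\ref{lem:adversary} gives $Q\ge pqm$.
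\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:proper}]
The class $\calH$ is closed by definition. Let $m=\left\lfloor\log\frac1{4pq\eps}\right\rfloor$, so that $m\ge\log\frac1{dk\eps}\ge1$. Every instance has size at most $\frac1{2\eps}$. On a realizable instance, the output $h\in\calH$ must therefore be consistent with every example.

Every $h\in\calH$ takes the value $-1$ in exactly one block. Indeed, no basic hypothesis is negative in two blocks. Moreover, every basic hypothesis is negative somewhere on the finite set $[p]\times\{1\}\times\{\Gamma,\Gamma'\}$, where $\Gamma$ and $\Gamma'$ are fixed disjoint halfplanes. Both properties pass to the closure.

If $h$ is consistent with an instance, then this block is good. To see this, take a basic hypothesis that agrees with $h$ on the instance and on one point where $h$ is negative.

Given a learning protocol of cost $Q$, replace its output by this block. On inputs outside the promise, stop after at most $Q$ messages, and output block $1$ if no output has been produced. By Lemma~\ref{lem:simulation}, there is an algorithm that finds a good block whenever one exists, using at most $Q$ path queries. Lemma~\ref{lem:adversary} gives $Q\ge(p-1)qm$.
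\end{proof}

\paragraph{Randomized protocols.}
The lower bounds above are for deterministic protocols, as in the model of~\cite{KLMY19}. For $d=k$, a nearly quadratic cost is needed even with shared randomness. Given $\alpha,\beta\in\{0,1\}^{p\times p}$, give Alice the positive example $(j,i,\{y\ge1\})$ whenever $\alpha_{ji}=1$. Give Bob the positive example $(j,i,\{y\le0\})$ whenever $\beta_{ji}=1$. The joint sample is unrealizable exactly when $\bigwedge_j\bigvee_i(\alpha_{ji}\wedge\beta_{ji})=1$. This function requires $\Omega(p^2)$ bits of randomized communication~\cite{JKS03}. Each of these examples can be encoded in $O(\log p)$ bits, so the cost is $\Omega(k^2/\log k)$. We do not know whether the full factor of $\log n$ multiplies this bound for protocols with shared randomness.

\begin{thebibliography}{BHMZ20}
\bibitem[AKZ19]{AKZ19} S.~Assadi, N.~Karpov, and Q.~Zhang. Distributed and streaming linear programming in low dimensions. In \emph{PODS}, 2019.
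\bibitem[AUY83]{AUY83} A.~V. Aho, J.~D. Ullman, and M.~Yannakakis. On notions of information transfer in VLSI circuits. In \emph{STOC}, 1983.
\bibitem[BBFM12]{BBFM12} M.-F. Balcan, A.~Blum, S.~Fine, and Y.~Mansour. Distributed learning, communication complexity and privacy. In \emph{COLT}, 2012.
\bibitem[BEHW89]{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36(4), 1989.
\bibitem[BHMZ20]{BHMZ20} O.~Bousquet, S.~Hanneke, S.~Moran, and N.~Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. In \emph{COLT}, 2020.
\bibitem[BKMS21]{BKMS21} M.~Braverman, G.~Kol, S.~Moran, and R.~R. Saxena. Near optimal distributed learning of halfspaces for two parties. In \emph{COLT}, 2021. Full version: arXiv:1909.03547.
\bibitem[BS80]{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
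\bibitem[CC07]{CC07} T.~M. Chan and E.~Y. Chen. Multi-pass geometric algorithms. \emph{Discrete Comput. Geom.}, 37(1), 2007.
\bibitem[Cla95]{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem[DPSV12]{DPSV12} H.~Daum\'e III, J.~M. Phillips, A.~Saha, and S.~Venkatasubramanian. Efficient protocols for distributed classification and optimization. In \emph{ALT}, 2012.
\bibitem[FL87]{FL87} G.~N. Frederickson and N.~A. Lynch. Electing a leader in a synchronous ring. \emph{J. ACM}, 34(1), 1987.
\bibitem[HW87]{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.
\bibitem[JKS03]{JKS03} T.~S. Jayram, R.~Kumar, and D.~Sivakumar. Two applications of information complexity. In \emph{STOC}, 2003.
\bibitem[KLMY19]{KLMY19} D.~M. Kane, R.~Livni, S.~Moran, and A.~Yehudayoff. On communication complexity of classification problems. In \emph{COLT}, 2019. arXiv:1711.05893.
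\bibitem[VWW20]{VWW20} S.~S. Vempala, R.~Wang, and D.~P. Woodruff. The communication complexity of optimization. In \emph{SODA}, 2020.
\bibitem[Yao81]{Yao81} A.~C. Yao. Should tables be sorted? \emph{J. ACM}, 28(3), 1981.
\end{thebibliography}
\end{document}
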